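\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\chis}[1]{\chi_s'(#1)}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{\textbf{Strong edge colorings of bipartite graphs and the blow-ups of the $8$-cycle}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An edge coloring is strong if all its color classes are induced
matchings. Faudree, Gy\'arf\'as, Schelp, and Tuza conjectured in 1989
that $\Delta^2$ colors suffice for every bipartite graph of maximum
degree $\Delta$, and Luo, Yu, and Zhou recently proved that
$(1+o(1))\Delta^2$ colors do. We determine when this many colors are
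needed: a bipartite graph requires $(1-o(1))\Delta^2$ colors if and
only if it contains a blow-up of $K_2$ or of $C_8$ with minimum degree
$(1-o(1))\Delta$. Consequently, for large $\Delta$ the conjecture
holds, with $\Omega(\Delta^2)$ colors to spare, for every bipartite
graph in which no $0.49\Delta$ vertices have $0.98\Delta$ common
neighbors.
\end{abstract}

\section{Introduction}

A \textit{strong edge coloring} of a graph $G$ is a partition of its
edges into induced matchings, and the \textit{strong chromatic index}
$\chis{G}$ is the least number of classes in such a partition. For
graphs of maximum degree $\Delta$, Erd\H{o}s and Ne\v{s}et\v{r}il
\cite{Erd} conjectured the bound $\frac54\Delta^2$. The best bound
available for large $\Delta$ is $1.3332\Delta^2$, due to Wang
\cite{Wang}. This paper concerns the bipartite counterpart of their
conjecture, posed in \cite{FGST}.

\begin{conjecture}[Faudree, Gy\'arf\'as, Schelp, Tuza, 1989]\label{conj:bip}
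Every bipartite graph $G$ of maximum degree $\Delta$ satisfies
$\chis{G}\le\Delta^2$.
\end{conjecture}

The case $\Delta=3$ is one of the six conjectures on subcubic graphs
in \cite{FSGT} and was settled by Steger and Yu \cite{SY}. For large
$\Delta$ the conjecture holds for $C_4$-free graphs \cite{Mah} and,
more generally, for $K_{t,t}$-free graphs with $t$ fixed, where
$O(\Delta^2/\log\Delta)$ colors are enough; see \cite{BBDX}. For
arbitrary bipartite graphs, bounds with a leading coefficient greater
than $1$ were given in \cite{DHJKV,HYY}. Luo, Yu, and Zhou \cite{LYZ}
then proved the fractional version of Conjecture~\ref{conj:bip} and the
bound $\chis{G}\le(1+o(1))\Delta^2$. Adnan and Wang \cite{AW} extended
both results to the Ore-degree.

It is natural to ask which graphs force the number of colors up to
$\Delta^2$. At the lower end of the range the corresponding question
has a clean answer: by a theorem of Lu\v{z}ar, M\'a\v{c}ajov\'a,
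\v{S}koviera, and Sot\'ak \cite{LMSS}, the $\Delta$-regular graphs with
the least possible index $2\Delta-1$ are the covers of the Kneser graph
$K(2\Delta-1,\Delta-1)$. At the upper end, two kinds of examples have
been known since \cite{FGST}, where they appear as the extremal graphs
for the size of a single induced matching. They are $K_{\Delta,\Delta}$
and the $\Delta$-regular blow-ups of the $8$-cycle.

We prove in Theorem~\ref{thm:main} that, asymptotically, these are the
only obstructions. A bipartite graph that contains no subgraph close to
one of them has a strong edge coloring with $(1-\varepsilon)\Delta^2$
colors. This establishes Conjecture~\ref{conj:bip} for all such graphs
of large maximum degree. We do not settle the conjecture for the
remaining graphs.

The results are stated in Section~\ref{sec:main} and reduced there to
one structural lemma. Section~\ref{sec:trial} introduces a random
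partial coloring built on the column method of Luo, Yu, and Zhou. In
Section~\ref{sec:save} we show that colors can be saved as soon as
edges have a positive chance to fit into a random color class. In
Section~\ref{sec:tight} we show that the edges without such a chance
give rise to one of the two blow-ups. The last section lists what
remains open.

\section{Main results}\label{sec:main}

All graphs are finite and simple. Two edges of $G$ \textit{conflict} if
an end of one is adjacent to an end of the other. Thus a coloring is
strong exactly when distinct conflicting edges have distinct colors. In
a bipartite graph, edges $uv$ and $u'v'$ with $u,u'$ in the same part
conflict if and only if $uv'$ or $u'v$ is an edge. For
$F\subseteq E(G)$, let $\chi(F)$ be the least number of colors needed
for $F$, with conflicts always measured in $G$. We call $F$
\textit{critical} if $\chi(F')<\chi(F)$ for all $F'\subsetneq F$. The
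number of edges between vertex sets $X$ and $Y$ is denoted by $e(X,Y)$.

A \textit{blow-up} of a graph is obtained by replacing its vertices
with disjoint nonempty independent sets and its edges with complete
bipartite graphs. Let $\beta(G)$ be the largest minimum degree of a
subgraph of $G$, not necessarily induced, that is a blow-up of $K_2$ or
of $C_8$.

\begin{lemma}\label{lm:lower}
Every graph $G$ with an edge satisfies $\chis{G}\ge\beta(G)^2$.
\end{lemma}

\begin{proof}
A blow-up of $K_2$ with minimum degree $d$ has at least $d^2$ edges,
and any two of them conflict. A blow-up of $C_8$ with minimum degree
$d$ has at least $4d$ vertices and so at least $2d^2$ edges. Among any
three of these edges, two conflict.
\end{proof}

Our main theorem is a converse near the top of the range.

\begin{theorem}\label{thm:main}
For every $\delta\in(0,1)$ there exist $\varepsilon>0$ and $\Delta_0$
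such that every bipartite graph $G$ with maximum degree
$\Delta\ge\Delta_0$ and $\beta(G)<(1-\delta)\Delta$ satisfies
$$\chis{G}\le(1-\varepsilon)\Delta^2 .$$
\end{theorem}

Together with Lemma~\ref{lm:lower} it gives the following
characterization.

\begin{corollary}
A sequence of bipartite graphs $G$ with maximum degree
$\Delta\to\infty$ satisfies $\chis{G}\ge(1-o(1))\Delta^2$ if and only
if $\beta(G)=(1-o(1))\Delta$.
\end{corollary}

A blow-up of $K_2$ or $C_8$ with minimum degree $d$ contains
$K_{\lceil d/2\rceil,d}$. Hence it is enough to exclude a single, very
large, complete bipartite graph.

\begin{corollary}\label{cor:free}
Let $\delta$, $\varepsilon$, and $\Delta_0$ be as in
Theorem~\ref{thm:main}, let $\Delta\ge\Delta_0$, and let
$d=\lceil(1-\delta)\Delta\rceil$. Every bipartite graph of maximum
degree $\Delta$ with no subgraph $K_{\lceil d/2\rceil,d}$ has strong
chromatic index at most $(1-\varepsilon)\Delta^2$, and so satisfies
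Conjecture~\ref{conj:bip}.
\end{corollary}

\begin{remark}
{\rm The factor $1/2$ in Corollary~\ref{cor:free} cannot be increased.
The blow-up of $C_8$ with classes of size $\Delta/2$ needs $\Delta^2$
colors and contains no $K_{s,s}$ with $s>\Delta/2$.}
\end{remark}

We shall work with sequences of $\Delta$-regular graphs with
$\Delta\to\infty$. A \textit{near blow-up} in such a sequence consists
of disjoint vertex sets $V_i$, indexed by $\mathbb{Z}_2$ or by
$\mathbb{Z}_8$, such that for all $i$
$$|V_i|=\Omega(\Delta),\qquad |V_{i-1}\cup V_{i+1}|=\Delta+o(\Delta),$$
and $V_i$ is \textit{nearly complete} to $V_{i+1}$, meaning that
$e(V_i,V_{i+1})=|V_i||V_{i+1}|-o(\Delta^2)$. The edges between
consecutive sets are called \textit{inner}. The next three sections
prove the following lemma.

\begin{lemma}\label{lm:key}
Let $G$ run through a sequence of $\Delta$-regular bipartite graphs
with $\Delta\to\infty$, and let $F\subseteq E(G)$ be critical with
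$\chi(F)\ge(1-o(1))\Delta^2$. Then, along a subsequence, $G$ has a near
blow-up with $\Omega(\Delta^2)$ inner edges in $F$, whose sets lie
alternately in the two parts of $G$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the theorem fails for $\delta$, there is a sequence of bipartite
graphs $G_0$ with maximum degree $\Delta\to\infty$,
$\chis{G_0}\ge(1-o(1))\Delta^2$, and $\beta(G_0)<(1-\delta)\Delta$.

We first make the graphs regular. Take a copy of $G_0$ for every
$z\in\{0,1\}^\Delta$, and join the copies $(v,z)$ and $(v,z')$ of a
vertex $v$ whenever $z$ and $z'$ differ in just one coordinate $i$ and
$i\le\Delta-\deg(v)$. The resulting graph $G$ is bipartite and
$\Delta$-regular. Vertices from different copies have at most two
common neighbors, and a vertex has at most one neighbor in each other
copy. So a blow-up of $K_2$ or $C_8$ in $G$ with all classes of size at
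least $3$ lies inside one copy of $G_0$.

Choose a critical set $F$ with $\chi(F)=\chis{G}$ and apply
Lemma~\ref{lm:key}. After deleting $o(\Delta)$ vertices from each
$V_i$, every vertex of the near blow-up is incident with
$\Delta-o(\Delta)$ inner edges, and $F$ still contains an inner edge.
In particular, every inner edge conflicts with only $o(\Delta^2)$ edges
that are not inner.

Take a maximal matching of non-edges between consecutive sets. If its
size is $o(\Delta)$, deleting its vertices leaves a blow-up of $K_2$ or
$C_8$ with minimum degree $\Delta-o(\Delta)$. It lies in a copy of
$G_0$, a contradiction. Passing to a subsequence, we may thus assume
that there are $\Omega(\Delta)$ disjoint non-edges $u_jv_j$ with
$u_j\in V_0$ and $v_j\in V_1$. For all but $o(\Delta^2)$ pairs $j<k$,
both $u_jv_k$ and $u_kv_j$ are edges, and they do not conflict. This
gives $\Omega(\Delta^2)$ disjoint \textit{crossing pairs} of edges.

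We claim that the inner edges can be partitioned into at most
$\Delta^2-\Omega(\Delta^2)$ induced matchings of size at most $3$. If
there are two sets $V_i$, the crossing pairs and singletons do this.
Suppose that there are eight, and let $E_i$ consist of the edges
between $V_i$ and $V_{i+1}$. Then $|E_i|=|E_{i+4}|+o(\Delta^2)$ and
$\sum_i|E_i|=(2+o(1))\Delta^2$. Let $g$ be a sufficiently small
constant multiple of $\Delta^2$. Regard each of $2g$ crossing pairs as
a single element of $E_0$. An element of $E_i$ conflicts with only
$o(\Delta^2)$ elements of $E_{i+3}\cup E_{i+4}\cup E_{i+5}$. We can
therefore greedily form $g$ non-conflicting pairs between $E_i$ and
$E_{i+3}$ for each $i=1,2,3,4$. The numbers of elements left in $E_i$
and $E_{i+4}$ now differ by $o(\Delta^2)$ for every $i$, so all but
$o(\Delta^2)$ of them can be paired greedily as well. We obtain
$\Delta^2-g+o(\Delta^2)$ induced matchings, as claimed.

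By criticality, the edges of $F$ that are not inner can be colored with
$\chi(F)-1\ge(1-o(1))\Delta^2$ colors. This forbids $o(\Delta^2)$
colors for each matching of our partition, so the matchings can
greedily be given distinct admissible colors. Hence $F$ is colored with
$\chi(F)-1$ colors, a contradiction.
\end{proof}

\section{Random partial colorings}\label{sec:trial}

From now on $G$ is a $\Delta$-regular bipartite graph with parts $A$
and $B$, and $\Delta$ is large. Put
$$\tau=1/\log\Delta,\qquad \pi=\Delta^{-1/2},\qquad
\ell=\lceil(1+\tau)\pi\Delta\rceil .$$
For $u,v$ in the same part let
$\rho(u,v)=|N(u)\setminus N(v)|/\Delta$. By regularity, $\rho$ is
symmetric. For adjacent vertices $x$ and $b$, let $S(x,b)$ be the set
of edges with one end in $N(x)$ and the other end outside $N(b)$. Then
$$|S(x,b)|=|S(b,x)|=\Delta^2-e(N(x),N(b)).$$

The idea of joining every vertex of $B$ to its first neighbor in a
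random order, and coloring the resulting stars greedily, is due to Luo,
Yu, and Zhou \cite{LYZ}. We use a version with few rounds and random
colors. An \textit{$A$-trial} consists of the following steps, where
the \textit{center} of an edge is its end in $A$ and its \textit{leaf}
is its end in $B$.

\begin{itemize}
\item[(1)] Each vertex of $A$ \textit{rings} once, at an independent
exponential time with mean $\Delta$. Time is divided into
\textit{rounds} of length $\tau$. An edge is \textit{eligible} if its
center rings in one of the first $\lceil\log^2\Delta\rceil$ rounds, and
in an earlier round than all other neighbors of its leaf.

\item[(2)] Each edge is \textit{marked} independently with probability
$\pi$. Marked eligible edges are \textit{active}. A vertex $x\in A$ is
\textit{overloaded} if more than $\ell$ active edges have a leaf in
$N(x)$.

\item[(3)] The rounds are processed in order. The \textit{list} of a
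vertex $x$ ringing in the current round consists of the colors from
$\{1,\dots,\ell\}$ not used in earlier rounds on edges with a leaf in
$N(x)$. Unless $x$ is overloaded, its active edges are colored by a
uniformly random injection into its list.
\end{itemize}

\textit{$B$-trials} are defined symmetrically, and everything in this
section applies to them too.

The list of a vertex that is not overloaded is large enough. The
coloring is strong: if $xb$ and $x'b'$ are eligible, $x\ne x'$, and
$b'\in N(x)$, then $x'$ rings in an earlier round than $x$, so $x$
avoids the color of $x'b'$. The color of an edge depends only on the
random choices within distance $O(\log^2\Delta)$ of it.

All edges are eligible with the same probability $p$, and
\begin{equation}\label{eq:p}
\frac1\Delta\ \ge\ p\ \ge\ \frac1\Delta\int_0^{\log\Delta}e^{-s-\tau}\,ds
=\frac{1-o(1)}{\Delta}.
\end{equation}
Every vertex of $B$ lies on at most one eligible edge. By Chernoff's
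bound, a given vertex is therefore overloaded with probability at most
$\exp(-\Delta^{1/3})$, even if the ringing times and one mark are fixed.

Let $M$ be the induced matching formed by the edges of color $1$. Given
the times and marks, a colored edge belongs to $M$ with probability
$1/\ell$, by the symmetry of the colors. Consequently,
\begin{equation}\label{eq:leaf}
\Prb(v\text{ is a leaf in }M\mid\text{ringing times})\le\pi/\ell\le1/\Delta
\qquad(v\in B).
\end{equation}

For $b\in B$ and $T\ge1$, let $\Prb_{b,T}$ denote probability
conditioned on the event that no vertex of $N(b)$ rings by time $T$.
This event has probability $e^{-T}$. An edge is \textit{early} if its
center rings by time $1$. We first show that $M$ has a positive chance
to meet any large family of edges or of non-conflicting pairs.

\begin{lemma}\label{lm:pattern}
For every $\gamma\in(0,1]$ there is $\gamma'>0$ such that the following
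holds for large $\Delta$. Let $b\in B$ and $T\ge1$. For $j=1,2$, let
$U_j\subseteq B$ have size at most $\Delta$, and let $D_j$ be the set
of edges between $U_j$ and $A\setminus N(b)$.
\begin{itemize}
\item[$(i)$] If $Q\subseteq D_1$ and $|Q|\ge\gamma\Delta^2$, then with
$\Prb_{b,T}$-probability at least $\gamma'$ some edge of $Q$ is an
early edge of $M$.
\item[$(ii)$] If $P\subseteq D_1\times D_2$ consists of at least
$\gamma\Delta^4$ non-conflicting pairs, then with
$\Prb_{b,T}$-probability at least $\gamma'$ some pair in $P$ consists
of early edges of $M$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $t$ be a multiple of $\tau$ between $\gamma/1000$ and $\gamma/500$.
We start with $(ii)$. Fix an edge $f=uv\in D_2$ with center $u$, and
put
$$Q_f=\{e:(e,f)\in P\},\qquad U=U_1\cup U_2\cup N(u).$$
Let $H_f$ be the event that $f$ is marked, $u$ rings in $(t,2t]$, and
no other neighbor of $v$ rings by time $2t$. Then
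$\Prb_{b,T}(H_f)\ge t\pi/(2\Delta)$. We condition on $H_f$ as well. The
ringing times remain independent, and each vertex other than $u$ rings
by time $2t$ with probability at most $2t/\Delta$.

Let $M'$ consist of the edges of $M$ whose leaf is in $U$ and whose
center differs from $u$ and rings in the round of $u$ or earlier. Call
$a\in A$ \textit{crowded} if at least $\ell/2$ marked edges have a leaf
in $N(a)$ and a center outside $\{a,u\}$ that rings by time $2t$. By
Markov's inequality this has probability at most $4t$, independently of
the time of $a$ and of the marks at $a$. So the probability that $M'$
has an edge with a crowded center is at most
$$3\Delta^2\cdot\frac{2t}{\Delta}\cdot\frac{\pi}{\ell}\cdot4t\le24t^2 .$$
A vertex that is not crowded and rings no later than in the round of
$u$ has a list of size at least $\ell/2$. Hence two given edges both
lie in $M'$ and have uncrowded centers with probability at most
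\begin{equation}\label{eq:two}
\Big(\frac{2t}{\Delta}\cdot\pi\cdot\frac2\ell\Big)^2\le\frac{16t^2}{\Delta^4}.
\end{equation}
At most $3\Delta^2$ edges have a leaf in $U$, so $|M'|\ge2$ has
probability at most $24t^2+72t^2=96t^2$.

The center of an edge $e\in Q_f$ lies outside $N(b)\cup N(v)$, so its
time is not conditioned. With probability at least
$(1-5t-o(1))t\pi/\Delta$ the edge $e$ is marked, and its center is
neither crowded nor overloaded and is the only neighbor of its leaf to
ring by time $t$. With probability at least $t/(2\Delta^2)$, all this
happens and moreover $e\in M'$. By inclusion--exclusion and
\eqref{eq:two}, the latter happens for some $e\in Q_f$ with probability
at least $t|Q_f|/(2\Delta^2)-8t^2$. Thus, with probability at least
\begin{equation}\label{eq:one}
\frac{t|Q_f|}{2\Delta^2}-104t^2,
\end{equation}
the set $M'$ consists of a single edge, which lies in $Q_f$ and whose
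center rings by time $t$. This event does not depend on the injection
chosen by $u$, and it leaves color $1$ in the list of $u$. Unless $u$
is overloaded, $f$ then receives color $1$ with probability at least
$1/\ell$. If all this occurs, together with $H_f$, we say that $f$
\textit{succeeds}.

Two edges $f,f'$ cannot both succeed. Indeed, if the center of $f$
rings first, then the set $M'$ defined for $f'$ contains both $f$ and
its partner from $Q_f$. So some edge succeeds with probability at least
$$\sum_{f\in D_2}\frac{t}{3\Delta^2}
\Big(\frac{t|Q_f|}{2\Delta^2}-105t^2\Big)\ge\frac{\gamma t^2}{12}.$$

For $(i)$, argue in the same way without $f$, $u$, and $H_f$. Take
$U=U_1$, and let $M'$ consist of the edges of $M$ with a leaf in $U$
and a center ringing by time $2t$. Then \eqref{eq:one}, with $Q$ in
place of $Q_f$, is at least $\gamma t/4$.
\end{proof}

Let $F\subseteq E(G)$. A color is \textit{$F$-free} for an edge $e$ if
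no edge of $F$ with this color conflicts with $e$. For an edge $xb$
with $x\in A$, define
\begin{align*}
s_T(x,b;F)&=\Prb_{b,T}\big(\text{no edge of $M\cap F$ has a leaf in $N(x)$}\big),\\
\eta_T(x,b)&=\frac1{\Delta^2}\sum_{uv\in S(b,x),\ v\in B}e^{-T\rho(b,v)} .
\end{align*}
Note that $s_T(x,b;F)\ge s_T(x,b;E(G))$.

\begin{lemma}\label{lm:free}
For large $\Delta$ and all $T\ge1$ the following hold.
\begin{itemize}
\item[$(i)$] In an $A$-trial, color $1$ is $F$-free for $xb$ with
probability at least $e^{-T}\big(s_T(x,b;F)-\eta_T(x,b)\big)$.
\item[$(ii)$] $\sum_{x\in N(b)}\eta_T(x,b)\le\Delta/T$ for every $b\in B$.
\item[$(iii)$] $s_T(x,b;F)\ge|S(x,b)\setminus F|/(2\Delta^2)$.
\item[$(iv)$] $s_T(x,b;F)\ge
\Prb_{b,T}(\text{at least two edges of $M$ have a leaf in $N(x)$})$.
\end{itemize}
\end{lemma}

\begin{proof}
An edge conflicting with $xb$ either has a leaf in $N(x)$ or belongs to
$S(b,x)$. Under $\Prb_{b,T}$, an edge $uv\in S(b,x)$ with leaf $v$ can
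be eligible only if no vertex of $N(v)\setminus N(b)$ rings by time $T$
and afterwards $u$ is the first vertex of $N(v)$ to ring. This has
probability $e^{-T\rho(b,v)}/\Delta$. By \eqref{eq:leaf}, $M$ meets
$S(b,x)$ with probability at most $\eta_T(x,b)$, which proves $(i)$.

Each of the $\Delta^2$ edges $uv$ with $u\in N(b)$ belongs to $S(b,x)$
for exactly $\rho(b,v)\Delta$ vertices $x\in N(b)$. Since
$\rho e^{-T\rho}\le1/T$, we get $(ii)$.

Let $Z$ be the number of edges of $M$ with a leaf in $N(x)$. By
\eqref{eq:leaf}, its mean under $\Prb_{b,T}$ is at most $1$. Thus
$\Prb_{b,T}(Z=0)\ge\Prb_{b,T}(Z\ge2)$, which gives $(iv)$. For an edge
of $S(x,b)$, the conditioning only delays the competitors of its
center, so by \eqref{eq:p} the edge lies in $M$ with probability at
least $1/(2\Delta^2)$. The expected number of edges of $M\cap F$ with a
leaf in $N(x)$ is therefore at most $1-|S(x,b)\setminus F|/(2\Delta^2)$,
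and $(iii)$ follows.
\end{proof}

\section{Saving colors}\label{sec:save}

We now combine many trials into one coloring. As in \cite{LYZ,AW}, we
apply the Lov\'asz Local Lemma twice, first to the orders and then to
the assignment of edges. We use its symmetric form \cite{AS}: if each
bad event has probability at most $q$ and is mutually independent of
all but $D$ others, where $eq(D+1)\le1$, then all of them can be
avoided.

We also need the following consequence of Finner's inequality
\cite{Fin} and Hoeffding's lemma; see also \cite{GLSS}. If
$Y_1,\dots,Y_n\in[0,1]$ are functions of independent random variables,
each of which influences at most $k$ of the $Y_j$, then for $\lambda>0$
\begin{equation}\label{eq:readk}
\Prb\Big(\sum Y_j\le\E\sum Y_j-\lambda n\Big)\le\exp(-2\lambda^2n/k).
\end{equation}

\begin{lemma}\label{lm:save}
For every $\theta\in(0,1)$ there is $\varepsilon>0$ such that the
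following holds for large $\Delta$. Let
$F_0\supseteq F_1\supseteq\dots\supseteq F_4$ be sets of edges of $G$.
Suppose that
\begin{itemize}
\item[$(i)$] for $i\le3$ and every $e\in F_i\setminus F_{i+1}$, color
$1$ is $F_i$-free for $e$ with probability at least $\theta$ in an
$A$-trial or in a $B$-trial, and
\item[$(ii)$] each edge of $F_4$ can be assigned to one of its ends so
that no vertex receives more than $\Delta/20$ edges.
\end{itemize}
Then $\chi(F_0)\le(1-\varepsilon)\Delta^2$.
\end{lemma}

\begin{proof}
Choose positive numbers $w_0,\dots,w_4$ with sum $1$ and
$w_{i+1}=\theta w_i/100$. We run $m=\lceil(1+\tau)/(\pi p)\rceil$ trials
with disjoint palettes. They use $m\ell=(1+o(1))\Delta^2$ colors in
total. Divide them into groups $0,\dots,4$, where group $i$ consists of
$w_im$ trials, half of each kind. Rounding these numbers has no effect
on the estimates.

For $e\in F_i\setminus F_{i+1}$, let $Y_e$ be the proportion of the
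colors of group $i$ that are $F_i$-free for $e$. It is an average of
one variable in $[0,1]$ for each trial of the group. By $(i)$ and the
symmetry of the colors, $\E Y_e\ge\theta/2$.

First we choose the ringing times in all trials so that
\begin{itemize}
\item every edge is eligible in at least $1/\pi$ and at most $2/\pi$
trials, of which a proportion at most $1.5w_i$ is in group $i$;
\item every $Y_e$ has conditional expectation at least $0.45\theta$
given the times.
\end{itemize}
We have $mp\ge(1+\tau)/\pi$ and $mp=(1+o(1))\sqrt\Delta$. By the bounds
of Chernoff and Hoeffding, each requirement fails with probability at
most $\exp(-\Delta^{1/3})$. It depends on the times within distance
$O(\log^2\Delta)$ only, so it is independent of all but
$\exp(O(\log^3\Delta))$ others. The Local Lemma yields suitable times,
which we fix.

Next, independently for every edge, choose its \textit{home} uniformly
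among the $k$ trials in which it is eligible, and mark it there. In
each of the other $k-1$ trials mark it with probability
$(k\pi-1)/(k-1)$, which lies in $[0,1]$. The edge is then marked in
each of the $k$ trials with probability exactly $\pi$. Now carry out
step (3) in all trials. Each single trial has the distribution
described in Section~\ref{sec:trial}, given its times. We require that
\begin{itemize}
\item no vertex is overloaded in any trial;
\item at every vertex, at most $2w_i\Delta$ edges have their home in
group $i$, and at most $w_4\Delta/10$ of the edges assigned to it in
$(ii)$ have their home in group $4$;
\item $Y_e\ge0.4\theta$ for every $e\in F_0\setminus F_4$.
\end{itemize}
The first two requirements are handled by Chernoff's bound. For the
third, the choices made by one edge influence at most $2/\pi$ trials,
and the random choice of a center in step (3) influences one. So
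\eqref{eq:readk} bounds the probability of failure by
$\exp(-\Omega(\pi m))=\exp(-\Omega(\Delta))$. The Local Lemma applies
as before, and we fix a suitable outcome.

For $i\le3$, an edge of $F_i$ whose home is in group $i$ keeps the
color it received there. All other edges are left uncolored. An
uncolored edge of $F_i\setminus F_{i+1}$ has its home in a group with
index greater than $i$. Hence it conflicts with at most
$$2\Delta\cdot2(w_{i+1}+\dots+w_4)\Delta\le8w_{i+1}\Delta^2$$
uncolored edges of $F_i\setminus F_{i+1}$. On the other hand, at least
$\theta w_i\Delta^2/3>8w_{i+1}\Delta^2$ colors of group $i$ are
$F_i$-free for it. So all these edges can be colored greedily with the
colors of group $i$.

What remains are the edges of $F_4$ whose home is in group $4$.
Consider those assigned to their end in $B$. Draw an arc from such an
edge $xb$, where $x\in A$, to every other such edge with an end in
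$N(x)$. Every conflict is represented by an arc, and all out-degrees
are at most $w_4\Delta^2/10-1$. So $w_4\Delta^2/5$ new colors suffice
for these edges, and likewise for those assigned to $A$. The colors of
group $4$ have not been used, so the total number of colors is at most
$(1-0.6w_4+o(1))\Delta^2$. We may take $\varepsilon=w_4/2$.
\end{proof}

\section{Tight edges and the $8$-cycle}\label{sec:tight}

In this section we prove Lemma~\ref{lm:key}. Let $G$ and $F$ be as in
its statement.

Suppose first that, along a subsequence, some edge $xb\in F$ has
$|S(x,b)|=o(\Delta^2)$. Then $N(x)$ and $N(b)$ form a near blow-up. By
criticality, $xb$ conflicts with at least $\chi(F)-1$ edges of $F$. All
of them are inner, apart from those in $S(x,b)\cup S(b,x)$, and we are
done. So we may assume that for some constant $\sigma>0$
\begin{equation}\label{eq:sigma}
|S(x,b)|\ge\sigma\Delta^2\qquad\text{for all }xb\in F.
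\end{equation}
We shall find a near blow-up of $C_8$ in four steps.

\paragraph{Step 1: Tight edges.}
Let $\theta\le e^{-800}$ be positive and put
$T_0=\frac12\log(1/\theta)\ge400$. Let $F_0=F$. For $i\le3$, let
$F_{i+1}$ consist of the edges $e\in F_i$ for which color $1$ is
$F_i$-free with probability less than $\theta$ in both kinds of trials.

Call an edge \textit{exceptional} if its ends can be named $x$ and $b$
so that $\eta_{T_0}(x,b)>T_0^{-1/2}$. Here $x$ may lie in either part.
Assign such an edge to $b$. By Lemma~\ref{lm:free}$(ii)$, no vertex
receives more than $\Delta/\sqrt{T_0}\le\Delta/20$ edges. An edge of
$F_i$ that is not exceptional is \textit{$i$-tight}.

For fixed $\theta$ and all sufficiently late members of the sequence
there is a $4$-tight edge, since otherwise Lemma~\ref{lm:save}
contradicts $\chi(F)\ge(1-o(1))\Delta^2$. We may therefore let $\theta$
tend to $0$ so slowly that a $4$-tight edge $x_0b_0$ exists, where
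$x_0\in A$. By Lemma~\ref{lm:free}$(i)$, every $(i+1)$-tight edge $xb$
satisfies
\begin{equation}\label{eq:tight}
s_{T_0}(x,b;F_i)\le\theta e^{T_0}+T_0^{-1/2}=o(1).
\end{equation}
This has the following consequences. They hold for both ways of naming
the ends, with error terms that do not depend on the edge.

\begin{itemize}
\item[(T1)] If $xb$ is $1$-tight, then $S(x,b)$ contains $o(\Delta^4)$
non-conflicting pairs.
\item[(T2)] If $xb$ is $1$-tight, $J\subseteq S(x,b)$, and every vertex
in one of the parts is incident with at most $r\Delta$ edges of $J$,
then $|J|\le(2r+o(1))\Delta^2$.
\item[(T3)] If $xb$ is $(i+1)$-tight, then all but $o(\Delta^2)$ edges
of $S(x,b)$ are $i$-tight.
\end{itemize}

Indeed, (T1) follows from \eqref{eq:tight},
Lemma~\ref{lm:free}$(iv)$, and Lemma~\ref{lm:pattern}$(ii)$ with
$U_1=U_2=N(x)$. For (T2), write the edges of $J$ as $uv$ with $u$ in
the specified part. Given $uv$, at most $r\Delta^2$ edges $u'v'\in J$
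have $u'\in N(v)$. Hence (T1) gives
$|J|^2\le2r\Delta^2|J|+o(\Delta^4)$. For (T3), we have
$|S(x,b)\setminus F_i|=o(\Delta^2)$ by \eqref{eq:tight} and
Lemma~\ref{lm:free}$(iii)$, and $S(x,b)$ has $o(\Delta^2)$ exceptional
edges by two applications of (T2) with $r=T_0^{-1/2}$.

\paragraph{Step 2: Nearly equal neighborhoods.}
Let $\mathcal{P}$ be the set of paths $bxca$ such that $ac$ is a
$3$-tight edge of $S(x_0,b_0)$ with $c\in N(x_0)$, and $xb\in S(c,a)$
with $x\in N(c)$. Thus $x,a\in A$, $b,c\in B$, and $a$ is not adjacent
to $b$. By \eqref{eq:sigma} and (T3),
$$(\sigma^2-o(1))\Delta^4\le|\mathcal{P}|\le\Delta^4 .$$
We claim that
\begin{equation}\label{eq:twins}
\sum_{\mathcal{P}}\ \sum_{b'\in N(x)\setminus N(a)}\rho(b,b')=o(\Delta^5),
\qquad
\sum_{\mathcal{P}}\ \sum_{a'\in N(c)\setminus N(b)}\rho(a,a')=o(\Delta^5).
\end{equation}

Fix $r>0$. Let $W$ consist of $N(b_0)$ and of all vertices with at
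least $r\Delta$ neighbors in $N(x_0)$. Then $|W|\le(1+1/r)\Delta$. By
(T2), at most $(2r+o(1))\Delta^2$ edges join $N(x_0)$ to
$A\setminus W$. Together with (T3) this shows that in all but
$(2r+o(1))\Delta^4$ paths of $\mathcal{P}$ we have $x\in W$ and $xb$ is
$2$-tight. As $r$ is arbitrary, it suffices to prove \eqref{eq:twins}
for the sums over these paths. For them, an edge incident with $x$ or
$c$ can be chosen in only $O(\Delta^2)$ ways.

Extend such a path by vertices
$$b'\in N(x)\setminus N(a),\qquad z\in N(b)\setminus N(b'),\qquad
z'\in N(b')\setminus N(b).$$
One of the following cases occurs.
\begin{itemize}
\item The edge $xb'\in S(c,a)$ is not $1$-tight.
\item $z'\notin N(c)$. Then $ac$ and $z'b'$ are non-conflicting edges
of $S(x,b)$.
\item $xb'$ is $1$-tight and $z\notin N(c)$. Then $ac$ and $zb$ are
non-conflicting edges of $S(x,b')$.
\item $z,z'\in N(c)$. Then $zb$ and $z'b'$ are non-conflicting edges of
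$S(c,a)$.
\end{itemize}
By (T3), the first case accounts for
$O(\Delta^2)\cdot o(\Delta^2)\cdot\Delta^3$ extended paths. In each
other case there are $O(\Delta^2)$ choices for the tight edge,
$o(\Delta^4)$ for the pair by (T1), and at most $\Delta$ for the
remaining vertex. So there are $o(\Delta^7)$ extended paths. Their
number equals $\Delta^2\sum\sum\rho(b,b')^2$, and the Cauchy--Schwarz
inequality gives the first half of \eqref{eq:twins}.

The count used only that both end edges of the path are $2$-tight and
that both middle vertices lie in a fixed set of size $O(\Delta)$.
Reversing the paths therefore gives the second half.

\paragraph{Step 3: Six of the eight sets.}
For a path $bxca\in\mathcal{P}$ put
\begin{align*}
V_0&=N(b)\cap N(c), & V_2&=N(b)\setminus N(c), & V_6&=N(c)\setminus N(b),\\
V_7&=N(x)\cap N(a), & V_1&=N(x)\setminus N(a), & V_5&=N(a)\setminus N(x).
\end{align*}
By (T3), \eqref{eq:twins}, and Markov's inequality, in all but
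$o(\Delta^4)$ paths the edge $xb$ is $1$-tight and
\begin{gather}
\sum_{b'\in V_1}\rho(b,b')=o(\Delta),\qquad
\sum_{a'\in V_6}\rho(a,a')=o(\Delta),\label{eq:close}\\
\sum_{x'\in V_0}\ \sum_{b'\in N(x')\setminus N(a)}\rho(b,b')=o(\Delta^2).
\label{eq:close2}
\end{gather}
For \eqref{eq:close2}, observe that $bx'ca\in\mathcal{P}$ for all
$x'\in V_0$, and each path arises in this way from at most $\Delta$
paths.

Let $r=\sigma^2/10$ and fix $j_0\ge1$ with $2^{1-j_0}\le r$. At most
$r\Delta^4$ paths have $|V_6|<r\Delta$, because $a\in V_6$. By
Lemma~\ref{lm:free}$(ii)$, each vertex $b$ has at most $r\Delta$
neighbors $x$ that violate the condition
\begin{equation}\label{eq:eta}
\eta_{4^j}(x,b)\le2^{-j}\qquad\text{for all integers }j\ge j_0 .
\end{equation}
By (T2) for the sets $S(c,a)$, at most $(2r+o(1))\Delta^4$ paths
violate \eqref{eq:eta}. Since $3r<\sigma^2$, we can fix a path for
which $xb$ is $1$-tight, $|V_6|\ge r\Delta$, and
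\eqref{eq:close}--\eqref{eq:eta} hold.

By \eqref{eq:close}, $V_1$ is nearly complete to $N(b)=V_0\cup V_2$,
and $V_6$ is nearly complete to $N(a)=V_5\cup V_7$. An edge $x'b'$ with
$x'\in V_0$ and $b'\notin N(x)\cup N(a)$ contributes at least
$1-T\rho(b,b')$ to $\Delta^2\eta_T(x,b)$. Take $T=4^j$. By
\eqref{eq:close2} and \eqref{eq:eta}, there are at most
$(2^{-j}+o(1))\Delta^2$ such edges, for every fixed $j\ge j_0$. Hence
\begin{equation}\label{eq:out}
e\big(V_0\cup V_6,\ B\setminus(V_1\cup V_5\cup V_7)\big)=o(\Delta^2).
\end{equation}

It follows that all but $o(\Delta^2)$ edges of $S(c,a)$ join $V_0$ to
$V_1$. By \eqref{eq:sigma} and (T3), $F$ has $\Omega(\Delta^2)$ edges
between these two sets, so both have size $\Omega(\Delta)$. Also
$\sigma\Delta^2\le|S(x,b)|\le|V_7|\Delta+o(\Delta^2)$. As $|V_2|=|V_6|$
and $|V_5|=|V_1|$, all six sets have size $\Omega(\Delta)$.

\paragraph{Step 4: Closing the cycle.}
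For $y\in N(b)$, let $\mathcal{E}_y$ be the event, in an $A$-trial,
that $M$ contains an early edge between $V_6$ and $V_5$ and an early
edge with a leaf in $N(y)$. The two edges may coincide. For $T\ge2$,
the probability $q_y=\Prb_{b,T}(\mathcal{E}_y)$ does not depend on $T$.
We claim that for every fixed $T\ge2$
\begin{equation}\label{eq:q}
s_T(x,b;E(G))\ge\frac1\Delta\sum_{y\in N(b)}q_y-o(1).
\end{equation}

We work under $\Prb_{b,T}$. Let $y^*$ be the first vertex of $N(b)$ to
ring. It is uniform in $N(b)$ and independent of the early edges of
$M$, so $\mathcal{E}_{y^*}$ has probability $\sum_yq_y/\Delta$. Suppose
that this event occurs, with an early edge $a'd\in M$, $a'\in V_6$,
$d\in V_5$, and that nevertheless some $v\in N(x)$ is a leaf in $M$.
Since $M$ is an induced matching, $v\notin N(a')$, and $y^*$ is not
covered by $M$. Thus one of the following holds.
\begin{itemize}
\item $v\in N(a)\setminus N(a')$. A given $a'$ rings by time $1$ with
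probability at most $1/\Delta$. By \eqref{eq:leaf} and
\eqref{eq:close}, this case has probability at most
$\sum_{a'\in V_6}\rho(a,a')/\Delta=o(1)$.
\item $v\in V_1$, and the first neighbor of $v$ to ring is not $y^*$.
For a given $v$, with $\rho=\rho(b,v)$, its first neighbor is $y^*$
with probability $e^{-T\rho}(1-\rho)/(1+\rho)\ge1-(T+2)\rho$. By
\eqref{eq:leaf} and \eqref{eq:close}, this case has probability at most
$(T+2)\sum_{v\in V_1}\rho(b,v)/\Delta=o(1)$.
\end{itemize}
This proves \eqref{eq:q}.

As $xb\in F_1$, Lemma~\ref{lm:free}$(i)$ bounds the left-hand side of
\eqref{eq:q} by $\theta e^T+\eta_T(x,b)$. For $T=4^j$ with fixed
$j\ge j_0$, this is at most $2^{-j}+o(1)$. Hence $q_y=o(1)$ for all but
$o(\Delta)$ vertices $y\in N(b)$. Recall that $V_6$ has size
$\Omega(\Delta)$, avoids $N(b)$, and is nearly complete to $V_5$. By
the two parts of Lemma~\ref{lm:pattern}, each such $y$ has the
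following properties:
\begin{itemize}
\item[(a)] $|N(y)\cap V_5|=o(\Delta)$;
\item[(b)] there are $o(\Delta^4)$ non-conflicting pairs consisting of
an edge between $V_6$ and $V_5$ and an edge of $S(y,b)$.
\end{itemize}

By (a) and \eqref{eq:out}, $V_0$ is nearly complete to
$V_1\cup V_7=N(x)$. Then $V_7$ is nearly complete to the set
$V_0\cup V_6$ of size $\Delta$, so $e(V_7,V_2)=o(\Delta^2)$. We can
therefore fix a vertex $y\in V_2$ that satisfies (a) and (b), has
$o(\Delta)$ neighbors in $V_7$, and has $o(\Delta)$ non-neighbors in
$V_1$. Put
$$V_3=N(y)\setminus(V_1\cup V_5\cup V_7).$$
Then $|V_3|=|V_7|+o(\Delta)$. Let $J\subseteq S(y,b)$ be the set of
edges between $V_3$ and $A\setminus(V_0\cup V_2\cup V_6)$. By
\eqref{eq:out},
\begin{equation}\label{eq:J}
|J|=|V_3|\Delta-e(V_2,V_3)-o(\Delta^2)\ge|V_3||V_0|-o(\Delta^2).
\end{equation}

Choose $uv\in J$ with $v\in V_3$, together with
$d\in V_5\setminus N(u)$ and $a'\in V_6$. For all but $o(\Delta^4)$ of
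these choices, $a'$ is adjacent to $d$ and not to $v$, so $a'd$ is an
edge that does not conflict with $uv$. Hence (b) gives
$$\sum_{uv\in J}|V_5\setminus N(u)|=o(\Delta^3).$$
So there is $\kappa=o(1)$ such that all but $o(\Delta^2)$ edges of $J$
have an end in
$$V_4=\{u\in A\setminus(V_0\cup V_2\cup V_6):\
|V_5\setminus N(u)|\le\kappa\Delta\}.$$
Counting the edges at $V_5$ shows that
$|V_4|+|V_6|\le\Delta+o(\Delta)$, that is, $|V_4|\le|V_0|+o(\Delta)$.
In particular, $V_4$ is nearly complete to $V_5$, and
$$|J|\le e(V_3,V_4)+o(\Delta^2)\le|V_3||V_0|+o(\Delta^2).$$
Comparing this with \eqref{eq:J}, we see that $|V_4|=|V_0|+o(\Delta)$
and that $V_3$ is nearly complete to both $V_2$ and $V_4$.

The sets $V_0,\dots,V_7$ are disjoint and have size $\Omega(\Delta)$,
consecutive ones are nearly complete to each other, and
$|V_{i-1}|+|V_{i+1}|=\Delta+o(\Delta)$ for all $i$. They form a near
blow-up, which has $\Omega(\Delta^2)$ inner edges in $F$ by Step~3.
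This proves Lemma~\ref{lm:key}, and with it Theorem~\ref{thm:main}.
\qed

\section{Conclusion}

For large $\Delta$, Theorem~\ref{thm:main} reduces
Conjecture~\ref{conj:bip} to graphs that contain a blow-up of $K_2$ or
$C_8$ with minimum degree close to $\Delta$. Such a subgraph is joined
to the rest of the graph by few edges compared with $\Delta^2$.
Nevertheless, a coloring of the other edges need not extend to it. Take
$K_{\Delta,\Delta-1}$ with one further edge at each vertex of its
larger part. If these $\Delta$ edges have distinct colors, and one more
color appears at all of their outer ends, then $\Delta^2-\Delta$
pairwise conflicting edges are left with $\Delta^2-\Delta-1$ colors. We
have not been able to exclude such coincidences at all the blow-ups
simultaneously.

Our proof does not give an explicit value of $\varepsilon$, and a good
estimate might help with this last step.

\begin{question}
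Does Theorem~\ref{thm:main} hold with $\varepsilon$ polynomial in
$\delta$?
\end{question}

Brualdi and Quinn Massey \cite{BQ} conjectured the bound
$\Delta_A\Delta_B$ for bipartite graphs whose parts have maximum
degrees $\Delta_A$ and $\Delta_B$. By \cite{LYZ}, it holds
asymptotically as soon as one of the two degrees is large.

\begin{question}
Let $\Delta_B\ge2$ be fixed and let $\Delta_A\to\infty$. Are blow-ups
of $K_2$ and $C_8$ still the only reason why a bipartite graph can need
$(1-o(1))\Delta_A\Delta_B$ colors?
\end{question}

\begin{thebibliography}{99}

\bibitem{AW} E. Adnan and R. Wang, Strong edge coloring of bipartite
graphs with restricted Ore-degree, arXiv:2612.15484 (2026).

\bibitem{AS} N. Alon and J. H. Spencer, \textit{The Probabilistic
Method}, 4th ed., Wiley, 2016.

\bibitem{BBDX} R. Bi, P. Bradshaw, A. Dhawan, and J. Xu, The strong
chromatic index of $K_{t,t}$-free graphs, arXiv:2603.15207 (2026).

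\bibitem{BQ} R. A. Brualdi and J. J. Quinn Massey, Incidence and strong
edge colorings of graphs, \textit{Discrete Math.} 122 (1993), 51--58.

\bibitem{DHJKV} E. Davey, E. Hurley, R. de Joannis de Verclos,
R. J. Kang, and J. Volec, Strong edge-colouring via local flag
algebras, arXiv:2607.17421 (2026).

\bibitem{Erd} P. Erd\H{o}s, Problems and results in combinatorial
analysis and graph theory, \textit{Discrete Math.} 72 (1988), 81--92.

\bibitem{FGST} R. J. Faudree, A. Gy\'arf\'as, R. H. Schelp, and
Zs. Tuza, Induced matchings in bipartite graphs, \textit{Discrete
Math.} 78 (1989), 83--87.

\bibitem{FSGT} R. J. Faudree, R. H. Schelp, A. Gy\'arf\'as, and
Zs. Tuza, The strong chromatic index of graphs, \textit{Ars Combin.}
29B (1990), 205--211.

\bibitem{Fin} H. Finner, A generalization of H\"older's inequality and
some probability inequalities, \textit{Ann. Probab.} 20 (1992),
1893--1901.

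\bibitem{GLSS} D. Gavinsky, S. Lovett, M. Saks, and S. Srinivasan, A
tail bound for read-$k$ families of functions, \textit{Random
Structures Algorithms} 47 (2015), 99--108.

\bibitem{HYY} Y. Hao, T. Yang, and X. Yu, Strong chromatic index of
bipartite graphs, arXiv:2606.23824 (2026).

\bibitem{LYZ} R. Luo, G. Yu, and X. Zhou, The Brualdi--Quinn conjecture
on strong edge-coloring holds fractionally and asymptotically,
arXiv:2611.10883 (2026).

\bibitem{LMSS} B. Lu\v{z}ar, E. M\'a\v{c}ajov\'a, M. \v{S}koviera, and
R. Sot\'ak, Strong edge colorings of graphs and the covers of Kneser
graphs, \textit{J. Graph Theory} 100 (2022), 686--697.

\bibitem{Mah} M. Mahdian, The strong chromatic index of $C_4$-free
graphs, \textit{Random Structures Algorithms} 17 (2000), 357--375.

\bibitem{SY} A. Steger and M.-L. Yu, On induced matchings,
\textit{Discrete Math.} 120 (1993), 291--295.

\bibitem{Wang} R. Wang, Strong edge coloring via random star forests,
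arXiv:2612.02357 (2026).

\end{thebibliography}

\end{document}
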